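\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathscr L}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\MM}{\mathscr A}
\newcommand{\X}{\mathcal X}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sx}{S_{\mathrm{exit}}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Evolutionary branching in one step]{From stochastic individual-based models to evolutionary branching -- in one step}
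\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow the logistic individual-based model of adaptive dynamics, with population size $K$, mutation probability $u$ and mutation step $\s$, through an evolutionary singularity. The classical criterion for evolutionary branching has been proved for the jump process that remains after the limits of large population and rare mutations have been taken. We prove it for the individual-based process itself, in the single limit $K\to\infty$, $\s=\s_K\to0$, without assuming that mutations are rare. We also locate the boundary of its validity. Up to logarithmic factors, the criterion holds when $K\s^2(1+Ku)\gg1$. In that case, at an attracting fitness minimum, the population splits into exactly two narrow clusters, which move a macroscopic distance apart. We determine the time this takes, again up to logarithmic factors. When $K\s^2(1+Ku)\ll1$, the population reaches the same fitness minimum but stays there as a single cluster, for a time which under power law scalings is at least a stretched exponential in $K$.
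\end{abstract}

\maketitle

\section{Introduction}

Adaptive dynamics makes two basic predictions about an asexual population whose members compete with each other and differ in a heritable one-dimensional trait. The first is that the population stays concentrated around one trait value, which climbs the fitness gradient according to the canonical equation of Dieckmann and Law \cite{DL}. The second concerns the points where this gradient vanishes. The population may be drawn to a \emph{minimum} of the fitness landscape that it creates itself, and it then splits into two subpopulations that move apart. This is \emph{evolutionary branching}. The criterion for it, due to Metz, Geritz and their coauthors \cite{Metz,GKMM}, underlies the account that the theory gives of the origin of diversity \cite{DD}.

Both predictions were derived for a large population size $K$, a small mutation probability $u$ and a small mutation step $\s$. Starting from the individual-based model of \cite{FM,C}, Champagnat and M\'el\'eard \cite{CM} proved both of them by letting first $K\to\infty$ and $u\to0$, and afterwards $\s\to0$; see \cite{CJM} for chemostat models. Baar, Bovier and Champagnat \cite{BBC} took the three limits together and obtained the canonical equation, but their result stops short of the points where the gradient vanishes. Champagnat and Hass \cite{CH} derived the canonical equation for a population of fixed size with frequent and very small mutations. Branching has also been studied in deterministic Hamilton--Jacobi limits \cite{DJMP}. To our knowledge, the branching criterion has not been proved for the individual-based process in any simultaneous limit.

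For branching, the order of the limits matters. Simulations show that demographic noise can delay branching greatly \cite{Cl}, and that the waiting time is sensitive to both $K$ and $\s$ \cite{SMJV}. One reason is that a young dimorphism may be lost before the next mutation widens it \cite{Boe}. From an approximate equation for the trait variance, Wakano and Iwasa \cite{WI} predicted that branching is deterministic only if $K^2u\s^2$ is large enough. In addition, the assumption of rare mutations has been criticised as unrealistic \cite{WG}. One would therefore like to know for which triples $(K,u,\s)$ the branching criterion is true.

In this paper we answer this question, up to logarithmic factors, for the model of \cite{BBC} with unbiased mutations. The answer depends on the single number
\[
\Gamma=K\s^2(1+Ku).
\]
If $\Gamma$ is large, the criterion holds. Here $u$ may be as small as any negative power of $K$, or it may equal one. If $\Gamma$ is small, the population does not branch for a very long time, whatever the criterion says. For $\s=K^{-\alpha}$ and $u=K^{-\beta}$, the boundary is
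\[
\alpha=\max\{1/2,\;1-\beta/2\}.
\]
For smaller $\alpha$ the branching time is a power of $K$, whose exponent we compute. For larger $\alpha$ it is at least a stretched exponential. This confirms the scaling of \cite{WI} when $Ku\geq1$. When $Ku\leq1$, the threshold is instead $K\s^2\approx1$.

The proofs in \cite{CM,BBC} treat one successful mutant at a time. This cannot be done here, since many mutants may be spreading at once, and the population need never be monomorphic. We work instead with martingale inequalities that hold for an arbitrary cloud of traits. Two ingredients carry the proof. The first is that a group of individuals whose descendants survive for a long time must have had almost zero average relative fitness. This controls the entire support of the population, down to single individuals. The second is a potential which, near the singularity, increases up to errors that do not accumulate.

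Sections \ref{s:model} and \ref{s:prev} describe the model and the earlier results. Section \ref{s:main} contains the main theorem and an outline of its proof. After the preparations of Section \ref{s:tools}, the three phases of a branching event are treated in Sections \ref{s:first}, \ref{s:second} and \ref{s:third}. Three standard martingale estimates are proved in the appendix.

\section{The individual-based model}\label{s:model}

The trait space $\X$ is a compact interval. If the individuals alive at time $t$ have traits $x_1,\dots,x_{N_t}$, the state of the process is
\[
\nu_t=\frac1K\sum_{i=1}^{N_t}\delta_{x_i}.
\]
We write $\la\nu,\phi\ra=\int\phi\,d\nu$. The Markov process $(\nu_t)_{t\geq0}$ has the following transitions; see \cite{FM} for its construction.
\begin{enumerate}[(i)]
\item An individual with trait $x$ gives birth at rate $b(x)$.
\item With probability $1-u\,m(x)$ the child has trait $x$. Otherwise it has trait $x+\s j$, where the integer $j$ has law $M(x,\cdot)$.
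\item An individual with trait $x$ dies at rate $d(x)+\la\nu_t,c(x,\cdot)\ra$.
\end{enumerate}
The parameters $u=u_K\in(0,1]$ and $\s=\s_K\in(0,1]$ depend on $K$. The law $M$ may also depend on $K$, and it is such that mutants stay in $\X$. We put $r=b-d$.

\begin{assumption}\label{a1}
The functions $b,d,c$ are nonnegative and of class $C^3$, and $r(x)>0$ and $c(x,x)>0$ for all $x\in\X$. The function $m$ takes values in a compact subset of $(0,1]$. There is $A\in\mathbb N$ such that all the laws $M(x,\cdot)$ are supported on $\{-A,\dots,A\}$.
\end{assumption}

\section{Notation and earlier results}\label{s:prev}

A large population with the single trait $x$ has equilibrium density $\bar z(x)=r(x)/c(x,x)$. The \emph{invasion fitness} of a trait $y$ in this population is
\[
f(y,x)=r(y)-c(y,x)\bar z(x).
\]
Two traits $y_-,y_+$ \emph{coexist} if $f(y_-,y_+)>0$ and $f(y_+,y_-)>0$. In this case the Lotka--Volterra system
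\begin{equation}\label{LV}
\dot z_\pm=z_\pm\big(r(y_\pm)-c(y_\pm,y_-)z_--c(y_\pm,y_+)z_+\big)
\end{equation}
has a unique equilibrium in $(0,\infty)^2$, which is linearly stable and attracts all of $(0,\infty)^2$; see \cite{HS}.

The main theorem of \cite{BBC} assumes that $\partial_1f(x_0,x_0)\neq0$ at the initial trait $x_0$ and that, for some small $\e>0$,
\begin{equation}\label{BBCcond}
K^{-1/2+\e}\ll\s\ll1,\qquad \exp(-K^\e)\ll u\ll\frac{\s^{1+\e}}{K\ln K}.
\end{equation}
It states that $\nu_{t/(Ku\s^2)}$ converges on bounded time intervals to $\bar z(x_t)\delta_{x_t}$, where $x_t$ solves the canonical equation. This solution may tend to an \emph{evolutionary singularity}, that is, a trait $x^*$ with $\partial_1f(x^*,x^*)=0$, but it never gets there. At such a point we set
\[
a=\partial_{11}f(x^*,x^*),\qquad \gamma=-\partial_{12}f(x^*,x^*).
\]
The derivative of $x\mapsto\partial_1f(x,x)$ at $x^*$ is $a-\gamma$, so $x^*$ is attracting if $a<\gamma$. The \emph{branching criterion} says that branching occurs at an attracting singularity if $a>0$, and does not occur if $a<0$. In \cite[Section 4]{CM} it is proved for the polymorphic evolution sequence with small steps. That jump process is the limit of $\nu_{t/(Ku)}$ as $K\to\infty$ and $Ku\ln K\to0$, with $\s$ fixed. We use neither of these two theorems.

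The definition of branching in \cite{CM} requires the support of the population to have at most two points. We replace points by narrow clusters. The \emph{diameter} of a group of individuals is the diameter of their set of traits. Let $\tau_\eta$ be the first time at which the whole population has diameter at least $\eta$.

\begin{definition}\label{def}
We say that \emph{$(\eta,\e)$-branching occurs at $x^*$} if there are a time $S<\tau_\eta<\infty$ and a partition of the population at time $S$ into two groups whose descendants $R_-,R_+$, with mean traits $y_-<y_+$, have the following properties.
\begin{enumerate}[(i)]
\item During $[0,S]$ the population has diameter at most $\e$. At time $S$ all traits are within $\e$ of $x^*$.
\item During $[S,\tau_\eta]$, both $R_-$ and $R_+$ have diameter at most $\e$. The processes $y_+$ and $-y_-$ never fall more than $\e$ below their running maxima.
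\item At time $\tau_\eta$ the traits $y_-$ and $y_+$ coexist, and the densities $|R_\pm|/K$ are within $\e$ of the positive equilibrium of \eqref{LV}.
\end{enumerate}
\end{definition}

\section{The main result}\label{s:main}

We start the population in the basin of an attracting singularity, and we take mutations to be unbiased there.

\begin{assumption}\label{a2}
Let $x^*$ be an evolutionary singularity with $a<\gamma$, and let $x_0\neq x^*$. Both points lie in an open interval $U$ whose closure is contained in the interior of $\X$, and the following hold.
\begin{enumerate}[(i)]
\item $(x^*-x)\,\partial_1f(x,x)>0$ for $x\in\overline U\setminus\{x^*\}$.
\item For $x\in U$, the law $M(x,\cdot)$ has mean zero, and its variance is bounded below by a positive constant.
\item $\nu_0=(N_0/K)\delta_{x_0}$ with $N_0=K\bar z(x_0)+O(\sqrt K)$.
\end{enumerate}
\end{assumption}

Define
\begin{equation}\label{params}
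D=u\s^2,\qquad \Gamma=K\s^2(1+Ku),\qquad \frac1{t_K}=\min\big\{KD,\ \max(\s^2,D^{2/3})\big\}.
\end{equation}
The theorem involves an auxiliary sequence $L$, which sets the precision of the statement. The reader may think of $L=(\ln K)^2$.

\begin{theorem}\label{main}
There is an absolute constant $k$ with the following property. Let Assumptions \ref{a1} and \ref{a2} hold, and let $L=L_K$ satisfy
\begin{equation}\label{Lcond}
\ln\frac K{u\s}=o(L),\qquad \s+\frac1K\leq L^{-k}.
\end{equation}
\begin{enumerate}[(a)]
\item Suppose that $a>0$ and $\Gamma\geq L^k$. Then, for every sufficiently small $\eta>0$ and every $\e>0$, with probability tending to one as $K\to\infty$, $(\eta,\e)$-branching occurs at $x^*$ and
\[
L^{-k}\,t_K\leq\tau_\eta\leq L^k\,t_K.
\]
Each of the two branches has of order $K$ members throughout $[S,\tau_\eta]$.
\item Suppose that $a<0$ and $\Gamma\geq L^k$. Then, for every $\e>0$, with probability tending to one, $\tau_\e>e^L$ and
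\[
\operatorname{supp}\nu_t\subset[x^*-\e,x^*+\e],\qquad|\la\nu_t,1\ra-\bar z(x^*)|\leq\e\qquad\text{for all }t\in[L^kt_K,e^L].
\]
\item Suppose that $\Gamma\leq L^{-k}$. Then the conclusion of (b) holds, whatever the value of $a$.
\end{enumerate}
\end{theorem}

Taking $L=(\ln K)^2$ in (a), and a small power of $K$ for $L$ in (b) and (c), we obtain the following phase diagram.

\begin{corollary}\label{cor}
Let Assumptions \ref{a1} and \ref{a2} hold. Let $\s=K^{-\alpha+o(1)}$ and $u=K^{-\beta+o(1)}$ with $\alpha>0$ and $\beta\geq0$, and put $\alpha_c=\max\{1/2,1-\beta/2\}$. Fix a small $\eta>0$ and any $\e>0$.
\begin{enumerate}[(a)]
\item If $\alpha<\alpha_c$ and $a>0$, then $(\eta,\e)$-branching occurs with probability tending to one, and in probability
\[
\frac{\ln\tau_\eta}{\ln K}\longrightarrow
\begin{cases}
\frac23(2\alpha+\beta)&\text{if }\beta\leq\alpha,\\
2\alpha&\text{if }\alpha\leq\beta\leq1,\\
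2\alpha+\beta-1&\text{if }\beta\geq1.
\end{cases}
\]
\item If $\alpha>\alpha_c$, or if $\alpha<\alpha_c$ and $a<0$, then there is $\kappa>0$ such that $\mathbb P[\tau_\eta>\exp(K^\kappa)]\to1$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item For power laws, the region $\alpha<\alpha_c$ contains the whole range \eqref{BBCcond}. There $t_K=1/(Ku\s^2)$ is the time scale of the canonical equation. The exponent $1/2$ in \eqref{BBCcond} turns out to be the exact threshold for branching under rare mutations.
\item The other two expressions for $1/t_K$, namely $\s^2$ and $D^{2/3}$, agree up to logarithms with the speeds predicted for travelling fitness waves \cite{DF,TLK}. We do not claim that the canonical equation holds in these regimes.
\item A bias in the mutation law would by itself move the mean trait at a speed of order $u\s$. For $u=1$ this is much larger than $1/t_K$. This is the reason for Assumption \ref{a2}(ii).
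\item Integer mutation steps are part of the model of \cite{BBC}. We use them in the speed estimates of Section \ref{s:first} and in Section \ref{s:rare}.
\item The proof gives $k=2000$, a value we have not tried to improve. We do not treat the window $L^{-k}<\Gamma<L^k$, and in case (c) we do not determine the true order of $\tau_\eta$.
\end{enumerate}
\end{remark}

\subsection{The idea and the structure of the proof}

The threshold has a simple explanation. Without selection, genealogies have depth of order $K$. Two individuals then differ by about $\s\sqrt{Ku}$ if $Ku\geq1$, and by about one mutation step, if at all, when $Ku\leq1$. At $x^*$, a trait difference $\delta$ causes a fitness difference of order $\delta^2$, and this prevails over genetic drift when $K\delta^2\gg1$. With $\delta^2=\s^2(1+Ku)$ we obtain $\Gamma\gg1$.

The proof uses the three lengths
\begin{equation}\label{scales}
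w=\s+D^{1/4}+K^{-1/2},\qquad\ell_0=L^4w,\qquad\ell=L^5w,
\end{equation}
all of which tend to zero.

\emph{First phase.} At distances larger than $\ell_0$ from $x^*$, fitness is strictly monotone across the population. The descendants of its two ends cannot both survive for long, so the population stays narrow. Its mean moves towards $x^*$. When $\Gamma$ is small, genetic drift keeps the population narrow near $x^*$ as well, and this proves (c).

\emph{Second phase.} Within distance $\ell$ of $x^*$ we make no attempt to describe the shape of the population. We follow only
\[
\Phi=\frac a2\,(\text{variance})-\frac{\gamma-a}2\,(\text{mean}-x^*)^2.
\]
To leading order, selection near $x^*$ is a replicator dynamics with a symmetric payoff, and $\Phi$ is its classical Lyapunov function (Fisher's fundamental theorem, see \cite{HS}). If mutations are frequent enough and $a>0$, the variance they supply outweighs all error terms. If they are rare, the errors act for a very long time, but they can lower $\Phi$ only near ecological equilibria. As in Sard's theorem, the values of $\Phi$ at such states form a very small set, and the gaps in this set cannot be crossed downwards. For $a>0$ we conclude that the population reaches distance $\ell$ from $x^*$, and that it can do so only as a pair of coexisting clusters.

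\emph{Third phase.} Each of the two clusters now feels a gradient pointing away from the other. The estimates of the first phase apply to each of them and carry them to a macroscopic distance.

\section{A labelled process and its basic properties}\label{s:tools}

From now on Assumptions \ref{a1} and \ref{a2} and condition \eqref{Lcond} hold with $k=2000$, and $K$ is large. We may assume that $x^*=0<x_0$. By \eqref{Lcond}, fixed powers of $K$, $1/u$ and $1/\s$ are $e^{o(L)}$, and so is $t_K$.

The letters $C$ and $\kappa$ denote large and small positive constants. They depend only on the model and on the constants in the hypotheses of the statement at hand, and never on $K$ or $\eta$. All terms $o(\cdot)$ are bounded by deterministic sequences.

\begin{notation}
At a stopping time we may attach labels to the individuals, which are then inherited. A \emph{family} consists of a group chosen at a stopping time together with its descendants. It is \emph{large} while it has between $\kappa K$ and $CK$ living members, all with traits in $U$. We write $\mu_R$ for the empirical probability law of a family $R$, and $\bar x_R$ for its mean trait. The index is dropped when $R$ is the whole population, and $n=\la\nu,1\ra$.

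For a function $G$ of the labelled state, $\LL G$ is the sum over all possible transitions of the rate times the increment of $G$. Likewise, $\QQ G$ is the sum of the rates times the squared increments.
\end{notation}

Each of our lemmas starts from a stopping time $S$ and makes hypotheses on the state after $S$, which always include $n\leq C$. Its parameters may depend on the past up to $S$. \emph{The conclusions are asserted up to and including the first time at which a hypothesis fails, and not beyond time $e^L$.} Thus, to show that a set of hypotheses remains valid, it suffices to deduce it from the conclusions.

We say that a conclusion holds \emph{with overwhelming probability} (w.o.p.) if its conditional probability given the past at time $S$ is at least $1-e^{-3L+o(L)}$. The total jump rate is $O(K)$, so w.o.p.\ there are fewer than $e^{2L}$ jumps before time $e^L$. We apply the lemmas at no more than $O(e^{2L})$ stopping times, with $e^{o(L)}$ choices of families and parameters at each of them. Hence, with probability $1-o(1)$, all the conclusions that we use hold together.

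Let $R$ be a large family with $N$ members, and let $\phi$ be a function of trait and label. The birth of an individual $x$ changes $\la\mu_R,\phi\ra$ by $(\phi(x)-\la\mu_R,\phi\ra)/(N+1)$. Its death changes it by $-(\phi(x)-\la\mu_R,\phi\ra)/(N-1)$. Summing, we get the exact formula
\begin{equation}\label{gen}
\LL\la\mu_R,\phi\ra=\la\mu_R,s_R\,\phi\ra+\frac N{N+1}\la\mu_R,\MM\phi\ra.
\end{equation}
Here $\MM\phi(x)=u\,m(x)b(x)\sum_j(\phi(x+\s j)-\phi(x))M(x,j)$, and the \emph{relative fitness} $s_R$ is given by
\[
s_R=F_R-\la\mu_R,F_R\ra,\qquad F_R(y)=\frac N{N+1}\,b(y)-\frac N{N-1}\big(d(y)+\la\nu,c(y,\cdot)\ra\big).
\]
On $U$ we have $\MM x=0$, $\MM x^2\asymp D$ and $|\MM\phi(x)|\leq CD\sup_{|y-x|\leq A\s}|\phi''(y)|$. Moreover, an individual produces mutants on each side of its own trait at rate at least $\kappa u$.

A jump changes $\mu$ by $O(1/K)$ in total variation. Therefore, if $\varphi$ is symmetric, the function $G=\iint\varphi\,d\mu\,d\mu$ has jumps $O(\|\varphi\|/K)$ and
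\begin{equation}\label{pair}
\LL G=2\iint\big(s(x)\varphi(x,x')+\MM_x\varphi(x,x')\big)\,\mu(dx)\mu(dx')+O(\|\varphi\|/K).
\end{equation}
The supremum norm is taken over traits within $A\s$ of the support.

As in \cite{BBC}, the total mass adjusts quickly to the composition of the population. Let $\Delta^*_t$ be the maximum of $\s$ and of the diameter of the population over $[0,t]$.

\begin{lemma}\label{l:mass}
There is $\eta_0>0$ such that w.o.p., as long as all traits are in $U$ and $\Delta^*\leq\eta_0$,
\[
n=\bar z(\bar x)+O\big((\Delta^*)^2+\sqrt{L/K}\big).
\]
Consequently, for every large family $R$ and every $y\in\X$,
\begin{equation}\label{grad}
s_R'(y)=\partial_1f(y,\bar x)+O\big((\Delta^*)^2+\sqrt{L/K}\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\Delta\in[\s,2\eta_0]$ and work while $\Delta^*\leq\Delta$. Put $\bar r=\la\mu,r\ra$ and $\bar c=\iint c\,d\mu\,d\mu$. For small $\eta_0$ we have $\bar c\geq\kappa$, and Taylor's formula gives $\bar r/\bar c=\bar z(\bar x)+O(\Delta^2)$. On the support, $s=O(\Delta)$, and $\la\mu,s\ra=0$. Hence \eqref{gen} and \eqref{pair} show that $\LL\bar r$ and $\LL\bar c$ are $O(\Delta^2+1/K)$. Since $\LL n=n(\bar r-n\bar c)$, the function $Z=n-\bar r/\bar c$ satisfies
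\[
\LL Z=-n\bar c\,Z+O(\Delta^2+1/K),
\]
and its jumps are $O(1/K)$. Stop also if $|Z|$ exceeds $\frac12\min\bar z$. Proposition \ref{p:drift}(b), applied to $\pm Z$ with $\theta=\sqrt{KL}$, gives $|Z|\leq C(\Delta^2+\sqrt{L/K})$. For small $\eta_0$ the additional stopping therefore does not occur. Letting $\Delta$ run through the dyadic multiples of $\s$ proves the first claim. The second follows from
\[
s_R'(y)=r'(y)-n\la\mu,\partial_1c(y,\cdot)\ra+O(1/K).\qedhere
\]
\end{proof}

The next lemma is our main tool for controlling supports. For a family $B\subset R$, let $s_R(B)$ be the mean of $s_R$ over the members of $B$. No lower bound on the size of $B$ is required.

\begin{lemma}\label{l:line}
Let $1/K\leq\lambda=o(1)$ and $J=[S,S+L^2/\lambda]$. Suppose that during $J$ the family $R$ is large and $|s_R|\leq\lambda$ on its traits. Let $B\subset R$ be a family chosen at time $S$. Then the following hold w.o.p.
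\begin{enumerate}[(a)]
\item During $J$, the trait of each member of $R$ is within $CL^2(\s+\sqrt{D/\lambda})$ of the trait of its ancestor at time $S$.
\item If $B$ is alive at the end of $J$, then the time average of $s_R(B)$ over $J$ is $o(\lambda)$.
\item If $\lambda=1/K$, then $B$ or $R\setminus B$ is extinct at the end of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Label each individual with the trait $x'$ of its ancestor at time $S$. Put $\rho=\s+\sqrt{D/\lambda}$ and $\phi=\exp(\pm(x-x')/\rho)$. Then $\MM\phi\leq CD\rho^{-2}\phi\leq C\lambda\phi$. By \eqref{gen}, the process $e^{-C\lambda(t-S)}\la\mu_R,\phi\ra$ is a supermartingale started at one. It stays below $e^{3L}$ w.o.p., and then $\phi\leq CKe^{CL^2+3L}$ for every member of $R$.

(b), (c) Let $p=|B|/|R|$ and $y=K\lambda p$. By \eqref{gen}, $\LL y=s_R(B)\,y$. Since $s_R$ is centred, $|s_R(B)|\leq2\lambda(1-p)$. The jumps of $y$ are $O(\lambda)$, and an upward jump at most doubles $y$. We have $\QQ y\leq C\lambda y$. Births in $B$ contribute at least $\kappa\lambda y(1-p)^2$ to $\QQ y$, and births in $R\setminus B$ at least $\kappa\lambda yp(1-p)$.

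For a large constant $\Lambda$, let
\[
\psi(y)=\int_0^yv^{-1/2}e^{-\Lambda v}\,dv.
\]
This function is bounded and concave, and $|\psi''|=(\Lambda+\frac1{2y})\psi'$ is decreasing. Since $\Lambda\lambda\to0$, we have $|\psi''|\geq|\psi''(y)|/3$ along any jump from $y$ caused by a birth. We use Taylor's formula for births and concavity for deaths. For $y>0$ and $\Lambda$ large, this gives
\[
\LL\psi(y)\leq\lambda y(1-p)\psi'(y)\Big[2-\kappa\Big(\Lambda+\frac1{2y}\Big)\Big]\leq-\frac\kappa2\lambda(1-p)\psi'(y).
\]
By Proposition \ref{p:occ}, for each fixed $y_1$, w.o.p.
\begin{equation}\label{occ}
\int_J\lambda(1-p)\,\mathbf 1_{\{0<y\leq y_1\}}\leq C(y_1)L.
\end{equation}
If $\lambda=1/K$, then $y=p$. Adding \eqref{occ} for $B$ and for $R\setminus B$, with $y_1=1$, shows that the time spent with $0<p<1$ is $O(KL)$. This is less than the length of $J$, which proves (c).

For (b), fix $y_0\geq1$ and let $G=\ln(y+y_0)$. The oscillation of $G$ is at most $L$, and
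\[
\LL G=s_R(B)\frac y{y+y_0}+O(\lambda/y_0),\qquad\QQ G=O(\lambda/y_0).
\]
Proposition \ref{p:drift}(a) for $\pm G$ with $\theta=1$ gives
\[
\Big|\int_Js_R(B)\frac y{y+y_0}\Big|\leq CL^2/y_0+CL.
\]
If $B$ survives, \eqref{occ} with $y_1=y_0^2$ gives
\[
\int_J|s_R(B)|\frac{y_0}{y+y_0}\leq CL^2/y_0+C(y_0)L.
\]
We add these bounds, divide by $L^2/\lambda$, and let $y_0$ tend to infinity sufficiently slowly.
\end{proof}

\section{The first phase: motion of a single cluster}\label{s:first}

Let $S_1$ be the first time at which $\bar x\leq\ell_0$. In this section we prove the following.

\begin{theorem}\label{t:first}
With probability $1-o(1)$ the following hold.
\begin{enumerate}[(a)]
\item $S_1\leq L^7t_K$. Up to time $S_1$ all traits are in $U$, and the diameter is at most $4L^3w$.
\item If $\Gamma\leq L^{-k}$, then all traits lie in $[-2\ell_0,2\ell_0]$ during $[S_1,e^L]$.
\item If $\Gamma\geq L^k$, then $S_1\geq L^{-7}t_K$.
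\end{enumerate}
\end{theorem}

The two lemmas below concern a general family, since we need them again in the third phase. For $w\leq g\leq C$, we say that $R$ \emph{has gradient $g$} while it is large and
\[
\kappa g\leq\pm s_R'\leq Cg
\]
on the convex hull of its traits, with a fixed sign. The width that goes with this gradient is
\[
\delta(g)=L^3\Big(\s+\min\big\{(D/g)^{1/3},\sqrt{KD}\big\}\Big).
\]
From $g\geq w$ and \eqref{scales} we get
\begin{equation}\label{deltabounds}
\delta(g)\leq2L^3w,\qquad g\,\delta(g)\geq\s^2+\sqrt D\geq1/t_K.
\end{equation}

\begin{lemma}\label{l:width}
Let $w\leq g\leq C$ and $\delta(g)\leq\delta=o(1)$, and suppose that $\diam R\leq\delta$ at time $S$. Assume that after $S$ either
\begin{enumerate}[(i)]
\item $R$ has gradient $g$, or
\item $R$ is large, $|s_R'|\leq Cg$ on the convex hull of its traits, and $Kg\delta=o(1)$.
\end{enumerate}
Put $\lambda=\max\{2Cg\delta,1/K\}$, where $C\geq1$ is the constant in the bound on $|s_R'|$. Then w.o.p.\ every ancestral line of $R$ moves by $o(\delta)$ during the window $[S,S+L^2/\lambda]$, and $\diam R\leq\frac34\delta$ at its end.
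\end{lemma}

\begin{proof}
While $\diam R\leq2\delta$ we have $|s_R|\leq\lambda$, so Lemma \ref{l:line} applies. We claim that
\[
\sqrt{D/\lambda}\leq\min\big\{(D/g)^{1/3},\sqrt{KD}\big\}.
\]
If the minimum is $\sqrt{KD}$, this follows from $\lambda\geq1/K$. Otherwise it follows from $\lambda\geq g\delta(g)\geq g(D/g)^{1/3}$. By Lemma \ref{l:line}(a), ancestral lines move by $O(\delta/L)$. In particular the diameter stays below $2\delta$.

Take an interval of length $\delta$ that contains the traits of $R$ at time $S$. Let $B_-$ and $B_+$ be the families founded by its lower and upper thirds. They cannot both survive the window. If $\lambda=1/K$, this follows from Lemma \ref{l:line}(c). Otherwise we are in case (i), and $\pm(s_R(B_+)-s_R(B_-))\geq\kappa g\delta/4$ while both are alive. This lower bound is a fixed multiple of $\lambda$, so joint survival would contradict Lemma \ref{l:line}(b). Hence the final diameter is at most $\frac23\delta+o(\delta)$.
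\end{proof}

We use this lemma on consecutive windows. The number $g$ will be a Lipschitz function of the mean traits of one or two families, frozen at its value $g_i$ at the start of the $i$-th window. We take
\begin{equation}\label{iterate}
\delta_{i+1}=\max\{\tfrac34\delta_i,\ \delta(g_{i+1})\}.
\end{equation}
In our applications $\delta_i=o(g_i)$, so $g_{i+1}/g_i=1+o(1)$. Thus $\delta_i$ decreases geometrically until $\delta_i=\delta(g_i)$, and this equality then persists. In the $i$-th window the diameter is at most $(1+o(1))\delta_i$. By \eqref{deltabounds}, each window has length at most $L^2t_K$.

\begin{lemma}\label{l:speed}
Suppose that after time $S$ the family $R$ has gradient $g$, with sign $\pm$, and that $\diam R\leq C\delta(g)$. Then w.o.p., for all $t\geq S$,
\[
\pm\big(\bar x_R(t)-\bar x_R(S)\big)\geq\frac{g\,(t-S)}{L^6t_K}-CL^3w.
\]
\end{lemma}

\begin{proof}
We take the sign $+$ and write $\delta=\delta(g)$.

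\emph{Case 1: $u\geq g\s/L$ or $Kg\s\leq L^2$.} Let $V$ be the variance of $\mu_R$, and let $\delta'=\delta+1/(Kg)$. By \eqref{gen},
\[
\LL\bar x_R=\operatorname{Cov}_{\mu_R}(x,s_R)\geq\kappa gV,\qquad\QQ\bar x_R\leq C(V+D)/K,
\]
and
\[
\LL V=\la\mu_R,(x-\bar x_R)^2s_R\ra+\tfrac N{N+1}\la\mu_R,\MM x^2\ra-\QQ\bar x_R\geq\kappa D-Cg\delta'V.
\]
The birth or death of an individual $x$ changes $V$ by $O(((x-\bar x_R)^2+V)/K)$. Hence $\QQ V\leq C\delta^2(V+D)/K$. For a small constant $\kappa_1$, the function $G=\bar x_R+\kappa_1V/\delta'$ therefore has jumps $O(\delta/K)$ and satisfies
\[
\LL G\geq\kappa(gV+D/\delta'),\qquad\QQ G\leq C(V+D)/K.
\]
Apply Proposition \ref{p:drift}(a) with $\theta$ a small multiple of $Kg$. Since $g\delta'=o(1)$, we get
\[
\bar x_R(t)-\bar x_R(S)\geq\kappa D(t-S)/\delta'-C\delta-CL/(Kg).
\]
The last two terms are $O(L^3w)$. It remains to show that $g\delta'/D=g\delta/D+1/(KD)$ is $O(L^5t_K)$. If $u\geq g\s/L$, then $\s^3\leq LD/g$, and so
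\[
g\delta/D\leq2L^{10/3}(g/D)^{2/3}\leq CL^4\min\{D^{-2/3},\s^{-2}\}\leq CL^4t_K.
\]
Otherwise $\delta\leq2L^3\s$ and $Kg\s\leq L^2$, so that $g\delta/D\leq2L^5/(KD)\leq2L^5t_K$.

\emph{Case 2: $u<g\s/L$ and $Kg\s>L^2$.} Now $1/t_K=\s^2\min\{1,Ku\}$. For $y$ in the lattice $x_0+\s\mathbb Z$, let $q_y=\mu_R([y,\infty))$. Each individual counted by $q_y$ is fitter, by at least $\kappa g\s$, than each other member of $R$. Hence
\begin{equation}\label{tail}
\LL q_y\geq\kappa g\s\,q_y(1-q_y)-Cu\,q_y+\kappa u\,\mu_R(\{y-\s\}).
\end{equation}
For $q_y\in[\frac12,\frac34]$ this is at least $\kappa g\s$, while $\QQ q_y\leq C/K$. Apply Proposition \ref{p:drift}(b) with $\theta$ a small multiple of $Kg\s$. It shows that once $q_y\geq\frac34$, w.o.p.\ $q_y$ stays above $\frac23$. From then on $\mu_R(\{y\})\geq\frac23-q_{y+\s}$. So \eqref{tail} gives
\[
\LL q_{y+\s}\geq\kappa(g\s\,q_{y+\s}+u)\qquad\text{as long as }q_{y+\s}<\tfrac34.
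\]
By Proposition \ref{p:est}, $q_{y+\s}$ reaches $\frac34$ within a further time $L^2\s t_K/g$. We start from the smallest trait of $R$ at time $S$ and iterate. This gives $\bar x_R(t)-\bar x_R(S)\geq g(t-S)/(L^2t_K)-C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:first}]
(a) By Assumption \ref{a2}, $-\partial_1f(x,x)/x\asymp1$ on $U\setminus\{0\}$. As long as the traits are in $U$ and $\Delta^*\leq4L^3w$, \eqref{grad} gives
\begin{equation}\label{grad1}
s'(y)=\partial_1f(\bar x,\bar x)+O(L^3w)
\end{equation}
on the convex hull of the support. So, while $|\bar x|\geq\ell_0/2$, the population has gradient $|\bar x|$, directed towards $0$. We use \eqref{iterate} with $g=\bar x$ and $\delta_0=\delta(x_0)$. Then $\delta_i=\delta(g_i)$ for all $i$, and by \eqref{deltabounds} the bound on $\Delta^*$ is maintained.

Divide $[0,S_1]$ into stages, each ending when $\bar x$ has halved or time $S_1$ is reached. By Lemma \ref{l:speed}, during a stage $\bar x$ exceeds its initial value by at most $CL^3w=o(\ell_0)$. Thus the traits stay in $U$, and the gradient keeps the same order. The same lemma shows that the stage lasts at most $L^6t_K$. There are fewer than $L$ stages.

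(b) Here $w\leq3K^{-1/2}$ and $\delta(g)\leq2L^3\sqrt{\Gamma/K}$. We continue \eqref{iterate} beyond $S_1$ with $g=\max\{|\bar x|,\ell_0\}$. If a window starts with $|\bar x|\geq\ell_0$, then case (i) of Lemma \ref{l:width} applies. Otherwise case (ii) applies, by \eqref{grad1} and because
\[
K\ell_0\,\delta(\ell_0)\leq CL^7\sqrt\Gamma=o(1).
\]
So the bounds on the diameter persist. Each time $|\bar x|$ jumps above $\ell_0$, Lemma \ref{l:speed} shows that it stays below $\ell_0+CL^3w$ until it returns to $[0,\ell_0]$.

(c) Let $\delta=\delta(1)$. We bound from below the time that $\bar x$ needs to reach $x_0/2$. Until then we may assume that the diameter is $O(\delta)$.

If $Ku\geq1$, then $\s^2\leq KD$, and so $\delta^2\leq4L^6/t_K$. We have $|\LL\bar x|\leq C\delta^2$ and $\QQ\bar x\leq C\delta^2/K$. Proposition \ref{p:drift}(a) with $\theta=K$ gives $\bar x_t\geq x_0-CL^6t/t_K-o(1)$, which suffices.

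If $Ku<1$, then $t_K=1/(KD)$, $\delta\leq2L^3\s$ and $K\delta\geq\Gamma/2$. For a lattice point $y<x_0$, let $q=\mu((-\infty,y])$. Then $\LL q\leq C\delta q(1-q)+Cu$ and $\QQ q\geq\kappa q(1-q)/K$. For a large constant $\Lambda$, the function $H_y=1-e^{-\Lambda K\delta q}$ thus satisfies
\[
\LL H_y\leq\Lambda K\delta\,e^{-\Lambda K\delta q}\big(\LL q-\tfrac13\Lambda K\delta\,\QQ q\big)\leq CKu\delta.
\]
In any given state only $O(\delta/\s)$ of the $H_y$ can jump. So $X=\s\sum_{y<x_0}H_y$ satisfies $\LL X\leq CKu\delta^2\leq CL^6/t_K$. Now $X_0=0$, and $X\geq x_0/4$ when $\bar x$ reaches $x_0/2$. By Markov's inequality, this happens before time $L^{-7}t_K$ with probability $o(1)$.
\end{proof}

\section{The second phase: the neighbourhood of the singularity}\label{s:second}

In this section and the next, $\Gamma\geq L^k$ and $a\neq0$. Let $\Sx$ be the first time after $S_1$ at which some trait lies outside $[-\ell,\ell]$.

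\begin{notation}
Suppose that $a>0$, and put $\chi=\gamma/(\gamma-a)>1$. For $y_-<y_+$ define
\begin{equation}\label{pstar}
\Delta=y_+-y_-,\qquad\Sigma=y_++y_-,\qquad p^*=\frac12-\frac\Sigma{2\chi\Delta}.
\end{equation}
When the population consists of two groups $R_\pm$, we use this notation with their mean traits $y_\pm$, and we write $p$ for the frequency of $R_+$.
\end{notation}

\begin{theorem}\label{t:second}
\begin{enumerate}[(a)]
\item If $a<0$, then $\Sx>e^L$ with probability $1-o(1)$.
\item If $a>0$, there are a sequence $\e_K\to0$ with $\e_K\geq1/L$ and a stopping time $S_2$ such that the following holds with probability $1-o(1)$. We have $S_1\leq S_2<\Sx\leq S_1+L^{320}t_K$, and at time $S_2$ the population consists of two groups $R_\pm$ with
\begin{equation}\label{split}
\diam R_\pm\leq\e_K\ell,\qquad\Delta\geq\kappa\ell,\qquad|\Sigma|\leq(\sqrt\chi+\e_K)\Delta,\qquad|p-p^*|\leq\e_K.
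\end{equation}
\end{enumerate}
\end{theorem}

\subsection{The potential}

Define
\[
\Phi=\frac a2\la\mu,x^2\ra-\frac\gamma2\bar x^2,\qquad s_0(y)=\frac a2\big(y^2-\la\mu,x^2\ra\big)-\gamma\bar x(y-\bar x),\qquad W=\la\mu,s_0^2\ra.
\]
Since $\Gamma=K\s^2+K^2D$, we have $K(\s+D^{1/4})^2\geq\kappa\sqrt\Gamma$. Together with \eqref{Lcond} this gives
\begin{equation}\label{zeta}
w\leq2(\s+D^{1/4}),\qquad\ell+\frac L{\ell\sqrt K}=o(\zeta),\qquad\text{where }\zeta=L^{-400}.
\end{equation}
Before $\Sx$ we have $\Delta^*\leq2\ell$. Also $\partial_1f(y,x)=ay-\gamma x+O(x^2+y^2)$, and both $s$ and $s_0$ are centred under $\mu$. So \eqref{grad} yields
\begin{equation}\label{ss0}
s=s_0+o(\zeta\ell^2)\qquad\text{on }[-\ell,\ell].
\end{equation}

Let $G=\iint\varphi\,d\mu\,d\mu$ with $\varphi$ symmetric and $\|\varphi\|\leq C\ell^2$, and put $\theta=\sqrt K/\ell$. By \eqref{pair}, \eqref{zeta} and \eqref{ss0},
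\begin{equation}\label{pair0}
\LL G=2\iint\big(s_0(x)\varphi+\MM_x\varphi\big)\,d\mu\,d\mu+o(\zeta\ell^4),\qquad\theta\QQ G=o(\zeta\ell^4),\qquad\frac L\theta=o(\zeta\ell^2),
\end{equation}
and the jumps of $G$ are smaller than $1/\theta$. The choice $\varphi=\frac a4(x^2+x'^2)-\frac\gamma2xx'$ gives $G=\Phi$ and
\[
\LL\Phi=W+aD_\mu+o(\zeta\ell^4),\qquad\text{where }D_\mu=\tfrac12\la\mu,\MM x^2\ra\asymp D.
\]
By Proposition \ref{p:drift}(a), w.o.p., for all $S_1\leq t'\leq t\leq\Sx$,
\begin{equation}\label{basic}
\Phi_t-\Phi_{t'}\geq\int_{t'}^t\big(W+aD_\mu-\zeta\ell^4\big)-\zeta\ell^2.
\end{equation}
Note that $\Phi=O(\ell_0^2)$ at time $S_1$, and that $\Phi=O(\ell^2)$ up to time $\Sx$.

\begin{proposition}\label{p:pot}
With probability $1-o(1)$, $\Phi\geq-C\ell_0^2$ during $[S_1,\min\{\Sx,e^L\}]$ and, if $a>0$, $\Sx\leq S_1+L^{320}t_K$.
\end{proposition}

The proof occupies the next two subsections.

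\subsection{Proof of Proposition \ref{p:pot} when $u\geq L^{-300}\s^2$}

In this case $\s^4\leq L^{300}D$. Hence $\ell^4\leq CL^{320}D$ and $\zeta\ell^4=o(D)$.

If $a>0$, then \eqref{basic} gives $\Phi_t\geq-C\ell_0^2+\kappa D(t-S_1)$. This proves the lower bound on $\Phi$, and it shows that
\[
\Sx-S_1\leq C\ell^2/D\leq CL^{160}D^{-1/2}\leq CL^{310}\min\{\s^{-2},D^{-2/3}\}\leq CL^{310}t_K.
\]

Let $a<0$. Now $-\Phi\asymp\la\mu,x^2\ra$, and mutation lowers $\Phi$. We add a correction term which accounts for the later gain from selection on the new variants. Put $\rho=Lw$. Choose a smooth even function $\Xi$ with $0\leq\Xi(z)\leq z^2$ and $|\Xi''|\leq C$, which equals $z^2$ for $|z|\leq\rho$ and vanishes for $|z|\geq2\rho$. Set
\[
Y=\iint\Xi(x-x')\,\mu(dx)\mu(dx'),\qquad\Psi=\Phi+LY.
\]
Then $0\leq LY\leq4L^3w^2\leq\ell_0^2$, and \eqref{pair0} applies to $\Psi$.

Consider a state with $\Psi<-\ell_0^2$, so that $\la\mu,x^2\ra\geq\kappa\ell_0^2$. The quadratic $s_0$ is centred, so it has real roots $x_1,x_2$. Integrating the identity $(s_0')^2=2as_0+\frac{a^2}4(x_1-x_2)^2$ gives
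\[
\tfrac{a^2}4(x_1-x_2)^2=a^2\operatorname{Var}(\mu)+(\gamma-a)^2\bar x^2\geq\kappa\ell_0^2.
\]
Let $\xi(x)$ be the distance from $x$ to $\{x_1,x_2\}$. It follows that $|s_0|\geq\kappa\ell_0\,\xi$, and so $\la\mu,\xi^2\ra\leq CW/\ell_0^2$. The roots are much more than $\rho$ apart, so $\Xi(x-x')\leq2\rho(\xi(x)+\xi(x'))$. By the Cauchy--Schwarz inequality,
\[
\Big|\iint s_0(x)\,\Xi(x-x')\,d\mu\,d\mu\Big|\leq C\rho W/\ell_0=CL^{-3}W.
\]
Next, $\MM_x\Xi(x-x')$ is at least $\kappa D$ if $x$ and $x'$ are within $\rho/4$ of the same root. It vanishes if they are within $\rho/4$ of different roots, and it is always at least $-CD$. Hence
\[
\iint\MM_x\Xi(x-x')\,d\mu\,d\mu\geq\kappa D-CD\,\mu(\xi>\rho/4)\geq\kappa D-\frac{CDW}{\rho^2\ell_0^2}\geq\kappa D-CL^{-10}W.
\]
Altogether, in such a state,
\[
\LL\Psi\geq W-CD+L(\kappa D-CL^{-3}W)\geq D\geq\theta\QQ\Psi.
\]
Proposition \ref{p:drift}(b) gives $\Psi\geq-C\ell_0^2$, and hence $\Phi\geq-C\ell_0^2$.\qed

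\subsection{Proof of Proposition \ref{p:pot} when $u<L^{-300}\s^2$}\label{s:rare}

In this case $w\asymp\s$ and $1/t_K=\s^2\min\{1,Ku\}$. Unless stated otherwise, in this subsection we measure traits in units of $\ell$, the quantities $s_0$ and $\Phi$ in units of $\ell^2$, the quantity $W$ in units of $\ell^4$, and time in units of $\ell^{-2}$. The traits then lie on a lattice of mesh
\[
h=\s/\ell\asymp L^{-5}
\]
in $[-1,1]$. Since $D/\ell^4\leq L^{-320}$, inequality \eqref{basic} implies
\begin{equation}\label{basic2}
\Phi_t-\Phi_{t'}\geq\int_{t'}^t\big(W-L^{-300}\big)-\zeta.
\end{equation}
We first describe the states in which $W$ is small.

\begin{lemma}\label{l:crit}
Suppose that $W\leq\omega\leq h^6$. Let $y$ be the most frequent lattice site in $[-1,1]$, and $y'$ the second most frequent.
\begin{enumerate}[(a)]
\item $\mu(\{y,y'\})\geq1-C\omega h^{-4}$.
\item $\gamma\bar x$ is within $C\omega^{1/4}$ of $\gamma y$ or of $\frac a2(y+y')$.
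\item $\Phi$ is within $C\omega^{1/4}$ of a deterministic set of $O(h^{-2})$ numbers.
\end{enumerate}
\end{lemma}

\begin{proof}
The second divided differences of $s_0$ equal $a/2$. So among any three sites there is one where $|s_0|\geq|a|h^2/4$. This bound therefore holds at all sites except at most two, and (a) follows from Markov's inequality.

Put $z=\frac a2(y+y')-\gamma\bar x$ and $v=\mu(\{y'\})|y'-y|$. We have $s_0(y')-s_0(y)=(y'-y)z$ and $\mu(\{y\})\geq\mu(\{y'\})$. Hence
\[
h\,vz^2\leq\mu(\{y'\})\big(s_0(y')-s_0(y)\big)^2\leq2\omega.
\]
So $\min\{v,|z|\}\leq(2\omega/h)^{1/3}\leq2\omega^{1/4}$. Since $|\bar x-y|\leq v+C\omega h^{-4}$ and $\omega h^{-4}\leq\omega^{1/3}$, we get (b).

Finally, $\Phi=\frac a2y^2-\gamma\bar xy+\frac\gamma2\bar x^2-s_0(y)$, and $|s_0(y)|\leq2\sqrt\omega$ by (a). By (b), up to $C\omega^{1/4}$, each pair $(y,y')$ allows at most two values of $\Phi$. This includes the case $\gamma=0$, in which $\bar x$ drops out of the formula.
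\end{proof}

\emph{Step 1: $\Phi$ never falls more than $Ch^{13}$ below an earlier value.} Apply Lemma \ref{l:crit}(c) with $\omega=L^{-300}$. It gives a union $E$ of $O(h^{-2})$ intervals of length $O(L^{-75})$ such that $W>L^{-300}$ whenever $\Phi\notin E$. Suppose that $\Phi$ decreases by a large multiple of $h^{-2}L^{-75}\asymp h^{13}$. Then it crosses downwards an interval of length $L^{-75}$ that is disjoint from $E$. Its jumps are $O(1/K)$. So there is a time interval during which $\Phi$ stays outside $E$ and loses at least $L^{-75}/2$. This contradicts \eqref{basic2}.

Step 1 proves the lower bound on $\Phi$ for both signs of $a$. From now on $a>0$, and hence $\gamma>0$.

\emph{Step 2: after any stopping time $S$, w.o.p.\ the inequality $W\leq h^6$ cannot persist for a time $L^2t_K$ in the original units.} While it holds, Lemma \ref{l:crit}(b) confines $\bar x$ to the $Ch^{3/2}$-neighbourhood of the union of two arithmetic progressions, each with step of order $h$. The jumps of $\bar x$ are $O(1/K)$, so
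\begin{equation}\label{frozen}
\bar x_t=\bar x_S+O(h^{3/2}).
\end{equation}
Let $y$ be the most frequent site at time $S$. Its frequency is initially at least $\frac12-O(h^2)$, and we claim that it stays above $\frac14$. Otherwise it would cross $[\frac14,\frac13]$. By Lemma \ref{l:crit}(a), during this crossing a single other site carries all the remaining mass up to $O(h^2)$. That site cannot change, since frequencies have jumps $O(1/K)$. So $\bar x$ would change by at least $h/13$, contrary to \eqref{frozen}.

It follows that $|s_0(y)|\leq2h^3$ throughout. Suppose that $s_0'(y)\geq0$ at time $S$; the other case is symmetric. By \eqref{frozen}, $s_0'(y)=ay-\gamma\bar x\geq-Ch^{3/2}$ throughout. Thus, for all $x\geq y+h$,
\[
s_0(x)=s_0(y)+(x-y)\Big(s_0'(y)+\frac a2(x-y)\Big)\geq\frac a3h^2.
\]
We return to the original units and let $q$ be the frequency of the traits above $y$. By \eqref{gen} and \eqref{ss0},
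\[
\LL q\geq\frac a4\s^2q-Cuq+\kappa u\geq\kappa(\s^2q+u).
\]
The claim follows from Proposition \ref{p:est}.

\emph{Step 3: conclusion.} The function $W$ is a polynomial in the first four moments of $\mu$. In the original units its jumps are $O(\ell^4/K)$, and \eqref{gen} gives $\LL W=O(\ell^6+u\ell^4+\ell^4/K)=O(\ell^6)$. Apply Proposition \ref{p:drift}(a) with $\theta=\sqrt K/\ell^3$. In the rescaled units it gives
\[
W_t\geq W_{t'}-C(t-t')-\zeta.
\]
So whenever $W>h^6$, it stays above $h^6/2$ for a time $\kappa h^6$. By \eqref{basic2}, $\Phi$ gains at least a constant multiple of $h^{12}$ in this time.

A \emph{round} consists of waiting until $W>h^6$, followed by this period of length $\kappa h^6$. By Step 1, every completed round raises $\Phi$ by at least $\kappa h^{12}-Ch^{13}$. Since $\Phi$ is bounded, only $O(h^{-12})=O(L^{60})$ rounds can be completed before $\Sx$. By Step 2, each of them lasts at most $L^2t_K+\ell^{-2}\leq2L^2t_K$ in the original units. Hence $\Sx-S_1\leq CL^{62}t_K$.\qed

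\subsection{Proof of Theorem \ref{t:second}}

We use the original units again. Suppose that $\Sx\leq e^L$. By symmetry we may assume that the exit is through $+\ell$. Before $\Sx$ we have $|s|\leq\lambda:=C\ell^2$ on the support. Divide the time after $S_1$ into windows of length $L^2/\lambda$. In each window we apply Lemma \ref{l:line} to the whole population, and to all families founded at the start of the window by the individuals in an interval of traits. There are $O(K^2)$ such families.

In one window, ancestral lines move by at most $CL^2(\s+\sqrt D/\ell)=o(\ell)$. At time $S_1$ all traits are $o(\ell)$. So at least two windows are completed before $\Sx$. Let $J_1$ and $J_2$ be the last two, in this order. The ancestor of the individual that exits has trait $\ell+o(\ell)$ throughout $J_1\cup J_2$.

At the start of $J_1$, cut $[-\ell,\ell]$ into bins of length at most $\ell/L$. Let $\bar s_0$ be the time average of $s_0$ over $J_1$. If the family founded by a bin with centre $y$ survives $J_1$, then Lemma \ref{l:line}(b) and \eqref{ss0} give
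\begin{equation}\label{zero}
\bar s_0(y)=o(\ell^2).
\end{equation}

(a) If $a<0$, Proposition \ref{p:pot} gives $\la\mu,x^2\ra=O(\ell_0^2)=o(\ell^2)$. So $\bar s_0(y)=\frac a2\ell^2+o(\ell^2)$ for the bin that contains the ancestor of the exiting individual. This contradicts \eqref{zero}, and hence $\Sx>e^L$.

(b) If $a>0$, Proposition \ref{p:pot} gives $\Sx\leq S_1+L^{320}t_K<e^L$. The quadratic $\bar s_0$ has leading coefficient $a/2$. Therefore the points that satisfy \eqref{zero} are covered by two intervals of length $o(\ell)$. It follows that there is $y_-\in[-\ell,\ell)$ such that, throughout $J_2$, every trait is within $o(\ell)$ of $y_-$ or of $y_+=\ell$.

For the measure $(1-p)\delta_{y_-}+p\delta_{y_+}$, direct computation with the notation \eqref{pstar} gives
\begin{gather}
s_0(y_+)-s_0(y_-)=\gamma\Delta^2(p^*-p),\qquad s_0'(y_\pm)=\pm\frac a2\Delta+\gamma\Delta(p^*-p),\label{two1}\\
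\Phi=\frac a8\Big(\Delta^2-\frac{\Sigma^2}\chi\Big)-\frac\gamma2\Delta^2(p^*-p)^2.\label{two2}
\end{gather}
During $J_2$ we have $\Phi\geq-o(\ell^2)$. So \eqref{two2} implies $\Sigma^2\leq\chi\Delta^2+o(\ell^2)$. Since $\Sigma+\Delta=2\ell$, it follows that $\Delta\geq\kappa\ell$ and $|\Sigma|\leq(\sqrt\chi+o(1))\Delta$.

In particular the two groups are separated, and the group $R_+$ near $\ell$ is a family that survives $J_2$. Its frequency $p$ satisfies $1-p\geq\kappa$, because
\[
-o(\ell^2)\leq\Phi\leq-\frac{\gamma-a}2\ell^2+C(1-p)\ell^2+o(\ell^2).
\]
By \eqref{two1}, $s(R_+)=\gamma\Delta^2(1-p)(p^*-p)+o(\ell^2)$. Lemma \ref{l:line}(b) now shows that $(1-p)(p^*-p)$ has time average $o(1)$ over $J_2$. As $p$ has jumps $O(1/K)$, there is a time in $J_2$ at which $p=p^*+o(1)$.

The mean traits of the two groups differ from $y_\pm$ by $o(\ell)$. So \eqref{split} holds at this time, for a suitable deterministic sequence $\e_K$. We let $S_2$ be the first time after $S_1$ at which the population admits a partition satisfying \eqref{split}.\qed

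\section{The third phase: divergence of the branches}\label{s:third}

Let $a>0$, and let $R_\pm$ now be the families founded at time $S_2$ by the two groups in \eqref{split}.

\begin{theorem}\label{t:third}
Let $\eta>0$ be sufficiently small and let $\e>0$. With probability $1-o(1)$, we have $\tau_\eta\leq S_2+L^8t_K$, both families $R_\pm$ are large during $[S_2,\tau_\eta]$, and properties (ii) and (iii) of Definition \ref{def} hold with $S=S_2$.
\end{theorem}

\begin{proof}
Fix $\chi'\in(\sqrt\chi,\chi)$. Choose a constant $\e_0>0$ such that $\gamma\e_0\leq a/16$, and such that $|\Sigma|\leq\chi'\Delta$ implies $p^*\in[3\e_0,1-3\e_0]$. We work from time $S_2$ until $\tau_\eta$, or until one of the following conditions fails:
\begin{equation}\label{boot}
\diam R_\pm\leq2\e_K\ell,\qquad\Delta_t\geq\tfrac12\sup_{[S_2,t]}\Delta,\qquad|\Sigma|\leq\chi'\Delta,\qquad|p-p^*|\leq2\e_0.
\end{equation}
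Under these conditions $\kappa\ell\leq\Delta\leq\eta$, all traits are $O(\Delta)$, and $\Delta^*=O(\Delta)$. For small $\eta$, Lemma \ref{l:mass} applies and both families are large. If $R$ is one of them or the whole population, then \eqref{grad} gives
\begin{equation}\label{grad3}
s_R'(y)=ay-\gamma\bar x+\big(O(\eta)+o(1)\big)\Delta
\end{equation}
on the convex hull of the support. The identities \eqref{two1} use only $\bar x=(1-p)y_-+py_+$, so they remain exact. They show that, for small $\eta$, both $R_+$ and $R_-$ have gradient $\Delta$, with signs $+$ and $-$ respectively.

\emph{Step 1: the widths.} Apply Lemma \ref{l:width} to both families, using \eqref{iterate} with $g=\Delta$ and $\delta_0=\e_K\ell$. Then $\delta_i\leq\e_K\ell$ for all $i$, so the first condition in \eqref{boot} persists. After fewer than $L$ windows we have $\delta_i=\delta(g_i)$. This initial period lasts at most $L^3t_K$. During it the $\delta_i$ decrease geometrically, so $y_\pm$ move by $O(\e_K\ell)$.

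\emph{Step 2: the positions.} Divide the time after the initial period into stages, each ending when $\Delta$ has doubled. There are fewer than $L$ stages. By Lemma \ref{l:speed}, each of them lasts at most $L^6t_K$. The same lemma, applied from every jump time, shows that within a stage neither mean moves inwards by more than $CL^3w$. So, between any two times, each mean moves inwards by at most
\[
C\e_K\ell+CL^4w=o(\ell).
\]
This maintains the second condition in \eqref{boot}. It also gives
\[
|\Sigma_t|\leq|\Sigma_{S_2}|+(\Delta_t-\Delta_{S_2})+o(\ell)\leq\sqrt\chi\,\Delta_t+o(\ell),
\]
which maintains the third.

\emph{Step 3: the frequencies.} By \eqref{gen}, \eqref{grad3} and \eqref{two1},
\[
\LL p=p(1-p)\big(s(R_+)-s(R_-)\big)=\gamma\Delta^2p(1-p)\big(p^*-p+O(\eta)+o(1)\big).
\]
The means $y_\pm$ have jumps $o(\ell/K)$, and $\LL y_\pm=\operatorname{Cov}_{\mu_{R_\pm}}(x,s_{R_\pm})=o(\Delta\ell^2)$. The first and second derivatives of $p^*$ with respect to $y_\pm$ are $O(\Delta^{-1})$ and $O(\Delta^{-2})$. Hence $\LL p^*=o(\Delta^2)$, and $p-p^*$ has jumps $O(1/K)$.

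Take $\eta$ small compared with $\e_0$. Then, whenever $|p-p^*|\geq\e_0$, the drift of $p-p^*$ points towards zero and has size at least $\kappa\ell^2$. Since $K\ell^2\geq L^{10}$, we can apply Proposition \ref{p:drift}(b) to $\pm(p-p^*)$ with $\theta=L^2$. It gives $|p-p^*|\leq\e_0+o(1)$, so the last condition in \eqref{boot} persists as well.

Thus \eqref{boot} holds until $\tau_\eta$. Steps 1 and 2 give $\tau_\eta\leq S_2+L^8t_K$ and property (ii).

\emph{Step 4: the densities.} Integrating the expansion of $\partial_1f$ gives
\[
f(y_+,y_-)=\gamma\Delta^2p^*+O(\Delta^3),\qquad f(y_-,y_+)=\gamma\Delta^2(1-p^*)+O(\Delta^3).
\]
At time $\tau_\eta$ we have $\Delta=\eta+o(1)$. So, for small $\eta$, the pair $(y_-,y_+)$ then lies in a compact set of coexisting pairs which does not depend on $K$.

Let $z_\pm=|R_\pm|/K$. Then $\LL y_\pm=o(1)$, and $\LL z_\pm$ equals the right-hand side of \eqref{LV} up to $o(1)$. Fix $T>0$, and apply Proposition \ref{p:drift}(a) with $\theta=\sqrt{KL}$ to $y_\pm$, $z_\pm$ and their negatives. On every subinterval of $[S_2,\tau_\eta]$ of length at most $T$, the means $y_\pm$ are constant up to $o(1)$. In particular $\tau_\eta-S_2>T$. By Gronwall's lemma, during $[\tau_\eta-T,\tau_\eta]$ the pair $(z_-,z_+)$ is within $o(1)$ of a solution of \eqref{LV} with traits $y_\pm(\tau_\eta)$. This solution starts in a fixed compact subset of $(0,\infty)^2$. The positive equilibrium is linearly stable and globally attracting, so it attracts uniformly over compact sets of parameters and initial values. Taking $T$ large proves (iii).
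\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), Theorems \ref{t:first}(a) and \ref{t:second}(b) give property (i) of Definition \ref{def} with $S=S_2$. Theorem \ref{t:third} gives properties (ii) and (iii) and the sizes of the branches. Together with Theorem \ref{t:first}(c), these results show that $L^{-7}t_K\leq\tau_\eta\leq L^{321}t_K$.

In case (b) the claims about the support follow from Theorems \ref{t:first}(a) and \ref{t:second}(a). In case (c) they follow from Theorem \ref{t:first}(a) and (b). In both cases the claim about the total mass then follows from Lemma \ref{l:mass}.
\end{proof}

\section{Appendix}

We collect here three standard estimates. The conventions of Section \ref{s:tools} remain in force, and $G$ is a function of the labelled state.

\begin{proposition}\label{p:drift}
Suppose that after time $S$ all possible jumps of $G$ have size at most $1/\theta$. Then the following hold w.o.p.
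\begin{enumerate}[(a)]
\item For all $S\leq t'\leq t$,
\[
G_t-G_{t'}\geq\int_{t'}^t(\LL G-\theta\QQ G)-6L/\theta.
\]
\item If $\LL G\geq\theta\QQ G$ whenever $G<v$, then $G_t\geq\min\{G_S,v\}-7L/\theta$ for all $t\geq S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_t=G_t-\int_S^t(\LL G-\theta\QQ G)$. Since $e^{-z}\leq1-z+z^2$ for $|z|\leq1$, the process $e^{-\theta X}$ is a supermartingale. So, starting from $S$ or from a given jump time, $X$ ever decreases by $5L/\theta$ with probability at most $e^{-5L}$. We take a union bound over $S$ and the first $e^{2L}$ jump times. Since $X$ is affine between jumps, the bound extends to all $t'$ at the cost of one jump of $G$. This proves (a).

For (b), suppose that $G_t<v$. Let $[t',t]$ be the largest interval of this form in $[S,t]$ on which $G<v$. Then $G_{t'}\geq\min\{G_S,v-1/\theta\}$, and (a) gives the claim.
\end{proof}

The next estimate is a form of Khas'minskii's lemma.

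\begin{proposition}\label{p:occ}
Suppose that $G$ takes values in an interval of length $H$, and that $\LL G\geq\phi\geq0$ after time $S$. Then w.o.p.\ $\int_S^t\phi\leq10HL$ for all $t\geq S$.
\end{proposition}

\begin{proof}
By Dynkin's formula, after any stopping time the remaining integral has conditional mean at most $H$. So it exceeds $2H$ with conditional probability at most $\frac12$. Iterate this $\lfloor5L\rfloor$ times.
\end{proof}

\begin{proposition}\label{p:est}
Let $q$ be the frequency of a fixed set of traits in a large family, and let $0<\lambda=o(1)$. W.o.p., the inequality $\LL q\geq\kappa(\lambda q+u)$ cannot hold throughout the interval that starts at $S$ and has length $L^2/(\lambda\min\{1,Ku\})$.
\end{proposition}

\begin{proof}
Births and deaths of individuals with traits in the set occur at rate $O(K(q+u))$ and change $q$ by $O(1/K)$. All other events change it by $O(q/K)$. Hence $\QQ q\leq C(q+u)/K$. Put $q_0=\Lambda/(K\lambda)$ and $G=\ln(q+q_0)$. The jumps of $q$ are $o(q_0)$. So, for a large constant $\Lambda$,
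\[
\LL G\geq\frac{\kappa(\lambda q+u)}{q+q_0}-\frac{C(q+u)}{K(q+q_0)^2}\geq\frac\kappa2\,\frac{\lambda q+u}{q+q_0}\geq\frac\kappa{2\Lambda}\,\lambda\min\{1,Ku\}.
\]
The oscillation of $G$ is at most $\ln(1+K)=o(L)$. The claim follows from Proposition \ref{p:occ}.
\end{proof}

\end{document}
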